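\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{An elementary proof of the extreme value law and of Poisson statistics
for sampled stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the extreme value law and the Poisson
limit theorem of Flandoli, Galatolo, Giulietti and Vaienti for a stochastic
differential equation on $\bR^d$ observed at discrete times. The proof compares
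the visits to a small set with independent coin tosses, one step at a time. It
uses no spectral theory, no heat kernel estimates from the literature and no
theorem on convergence to equilibrium. It applies to every Lipschitz drift that
admits an invariant probability measure.
\end{abstract}

\noindent\textbf{MSC2020:}\quad 60G70, 60H10, 60J05, 37A50

\tableofcontents

\section{Introduction}

Stochastic differential equations serve as models in climate science, finance
and other fields where a rare excursion can matter more than the typical
behaviour. Two basic questions about such a model are how long one waits for a
rare event, and how many rare events appear in a long record of observations.

Flandoli, Galatolo, Giulietti and Vaienti \cite{FGGV} answered both questions
for the equation
\[
dX_t=b(X_t)\,dt+dW_t
\]
on $\bR^d$, with $b$ Lipschitz and dissipative. The solution starts from its
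invariant measure $\mu$ and is observed at the times $0,h,2h,\dots$ A rare event
is a visit to a small ball $B_n$ centred at a given point $x_0$, or equivalently
a large value of the observable $-\log|x-x_0|$. If $n\mu(B_n)\to\tau$, the
probability of no visit in $n$ observations tends to $e^{-\tau}$
(Theorem~\ref{thm:evl}). Moreover, the number of visits is asymptotically
Poisson with mean $\tau$ (Theorem~\ref{thm:poisson}).

The purpose of this note is to prove these two theorems by an elementary
argument. The idea is as follows. The number of visits made so far is unlikely
to change when the time window is shifted by one step. Hence its conditional
distribution, given the current position, is an almost invariant function of
that position. Because of the noise, an almost invariant function is almost
constant. So the past count says almost nothing about whether the next
observation is a visit, and the observations can be replaced one by one with
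independent coin tosses.

\subsection{Literature Review}

For background on extremes and recurrence we refer to \cite{Book}.

The proof in \cite{FGGV} is spectral. It starts from the Gaussian density and
gradient bounds of Menozzi, Pesce and Zhang \cite{MPZ}, constructs a weighted
space of functions of bounded variation, and proves a compact embedding and
uniform Lasota--Yorke inequalities. It then applies the perturbation theory of
Keller and Liverani \cite{KL,Keller} to two families of operators, one for each
theorem. Marinucci and Galatolo \cite{MG} recently showed that classical
perturbation theory suffices for the extreme value law when $b$ is bounded,
Lipschitz and weakly dissipative, a class disjoint from that of \cite{FGGV}.
They use a spectral gap, the bounds of \cite{MPZ} and a further estimate on
mixed derivatives of the kernel. A spectral treatment of dissipative random maps
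is given in \cite{GC}.

There are also general theorems on rare events that are not spectral. Ayta\c{c},
Freitas and Vaienti \cite{AFV} obtain Poisson statistics for randomly perturbed
maps from decay of correlations. Erhardsson \cite{Erh} treats Harris recurrent
chains by regeneration and Stein's method. The work closest in spirit to this
note is that of Zweim\"uller \cite{Zwe}. He shows that ergodicity can replace
mixing if short returns are unlikely and if the normalized measures on the
targets, after a short delay, lie in a set that is compact in total variation.
The principle that an almost shift-invariant quantity forgets the initial
distribution is central there, and goes back to Eagleson \cite{Eag}. We use a
Markov version of this principle, in which one quadratic identity and one
pointwise bound take the place of the ergodic theorem and of compactness.

The other devices we use also have a history. Exchanging summands one at a time
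is Lindeberg's method. Related one-step comparisons for rare events appear in
\cite{Fre,Chen,HSV}. Step~1 in the proof of Proposition~\ref{prop:binomial} is
a weak Poincar\'e inequality in the sense of \cite{RW}; see \cite{ALPW} for
Markov chains. The bounds in Lemma~\ref{lem:kernel} are much weaker than those
of \cite{MPZ}. We prove them by conditioning on all but finitely many Gaussian
coordinates, a standard technique (see \cite{DLS}). The contribution of this
note is to combine these ideas into a short and complete proof. No result from
the works just cited is used in it.

\section{Main Results}\label{sec:main}

Let $W$ be a standard Brownian motion in $\bR^d$, defined on
$(\Omega,\mathcal F,\bP)$, and let $X^x_t$ be the solution of
\begin{equation}\label{eq:sde}
X^x_t=x+\int_0^t b(X^x_s)\,ds+W_t .
\end{equation}
The assumptions of \cite{FGGV} are the following.
\begin{description}
\item[H] (Lipschitz drift) For some $K$, we have $|b(x)-b(y)|\le K|x-y|$ for
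all $x,y\in\bR^d$.
\item[AD] (Dissipativity) For some $R_1\in\bR$ and $R_2>0$, we have
$\langle b(x),x\rangle\le R_1-R_2|x|^2$ for all $x\in\bR^d$.
\end{description}
Under \textbf{H} and \textbf{AD} there is exactly one invariant probability
measure $\mu$. This classical fact is reproved in Appendix~\ref{app:mu}. It is
our only use of \textbf{AD}, so we state the theorems for any Lipschitz drift
that has such a measure.

Fix $x_0\in\bR^d$ and a time step $h>0$. Put $g_{x_0}(x)=-\log|x-x_0|$, with
$g_{x_0}(x_0)=+\infty$. Given a real sequence $(u_n)$, let $B_n$ be the open
ball $B(x_0,e^{-u_n})$. The first result is the extreme value law.

\begin{theorem}\label{thm:evl}
Assume \textbf{H}, and let $\mu$ be an invariant probability measure for
\eqref{eq:sde}. If $n\mu(B_n)\to\tau\in(0,\infty)$, then
\[
\lim_{n\to\infty}\bP\otimes\mu\Big(\max_{0\le k\le n-1}
g_{x_0}(X^x_{kh})\le u_n\Big)=e^{-\tau}.
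\]
\end{theorem}

The second result describes the number of visits.

\begin{theorem}\label{thm:poisson}
Under the same hypotheses, for every $j\in\bN=\{0,1,2,\dots\}$,
\[
\lim_{n\to\infty}\bP\otimes\mu\Bigg(
\sum_{i=0}^{\lfloor\tau/\mu(B_n)\rfloor}1_{B_n}(X^x_{ih})=j\Bigg)
=\frac{e^{-\tau}\tau^j}{j!}.
\]
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{FGGV}. They also apply
to the drifts of \cite{MG}, for which Appendix~\ref{app:mu} again provides
$\mu$.
\end{remark}

Both theorems follow from one inequality, Proposition~\ref{prop:binomial}, which
compares the number of visits with a binomial variable.

\subsection{Organization of the paper}

Section~\ref{sec:kernel} compares the transition probabilities with Lebesgue
measure. Section~\ref{sec:rare} proves the binomial approximation, checks its
hypotheses and deduces Theorem~\ref{thm:evl}. Theorem~\ref{thm:poisson} is
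deduced in Section~\ref{sec:poisson}. Appendix~\ref{app:mu} concerns the
invariant measure.

\section{Transition probabilities and a regularization lemma}\label{sec:kernel}

Let $P(x,A)=\bP(X^x_h\in A)$ be the transition kernel of the sampled process.
The next lemma is all that we need to know about it.

\begin{lemma}\label{lem:kernel}
Assume \textbf{H}. There are a constant $C$ and, for each $R>0$, a bounded
measurable function $c_R:\bR^d\to(0,\infty)$ such that, for all $x\in\bR^d$ and
all Borel sets $A$,
\[
P(x,A)\le C\Leb(A),\qquad
P(x,A)\ge c_R(x)\Leb(A)\quad\text{if }A\subset B(0,R).
\]
In particular, $P(x,\cdot)$ and $\Leb$ have the same null sets.
\end{lemma}

\begin{proof}
We freeze all the noise except its last increment, and show that $X^x_h$ is a
bi-Lipschitz function of that increment.

\textbf{Step 1}. Choose $\delta\in(0,h]$ with $K\delta\le1/3$. For $0\le t\le h$
put
\[
Z=W_h-W_{h-\delta},\qquad
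\ell(t)=\frac{\max(t-h+\delta,\,0)}{\delta},\qquad
V_t=W_t-\ell(t)Z .
\]
The process $V$ and the vector $Z$ are jointly Gaussian. They are uncorrelated,
since $\operatorname{Cov}(W_t,Z)=\ell(t)\,\delta I
=\ell(t)\operatorname{Cov}(Z,Z)$, and so they are independent. The density of
$Z$ is $\gamma(|z|)$, where $\gamma(r)=(2\pi\delta)^{-d/2}e^{-r^2/(2\delta)}$.

Given $x,z\in\bR^d$ and a continuous path $v:[0,h]\to\bR^d$, let $y^z$ be the
unique continuous solution of
\[
y^z_t=x+\int_0^t b(y^z_s)\,ds+v_t+\ell(t)z,\qquad 0\le t\le h,
\]
and set $\Phi_{x,v}(z)=y^z_h$. By Gronwall's lemma this is continuous in
$(x,v,z)$. Since $X^x_h=\Phi_{x,V}(Z)$, independence gives
\begin{equation}\label{eq:repr}
P(x,A)=\bE\int_{\Phi_{x,V}^{-1}(A)}\gamma(|z|)\,dz .
\end{equation}

\textbf{Step 2}. Fix $x$ and $v$, and write $\Phi=\Phi_{x,v}$. The paths $y^z$
and $y^{z'}$ coincide on $[0,h-\delta]$, where $\ell=0$. Therefore
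$D=\max_t|y^z_t-y^{z'}_t|$ satisfies $D\le K\delta D+|z-z'|$. This gives
$D\le\frac32|z-z'|$ and, since $\ell(h)=1$,
\[
|\Phi(z)-\Phi(z')-(z-z')|\le K\delta D\le\tfrac12|z-z'| .
\]
For each $a\in\bR^d$ the map $z\mapsto a+z-\Phi(z)$ is thus a contraction, so
$\Phi(z)=a$ has exactly one solution. Hence $\Phi$ is a bijection, and the same
inequality shows that $\Phi$ and $\Phi^{-1}$ are both $2$-Lipschitz. A
$2$-Lipschitz map of $\bR^d$ multiplies volumes by at most $2^d$, so
\[
2^{-d}\Leb(A)\le\Leb(\Phi^{-1}(A))\le2^d\Leb(A).
\]
By \eqref{eq:repr}, the upper bound holds with $C=2^d\gamma(0)$. If
$A\subset B(0,R)$, every $z\in\Phi^{-1}(A)$ satisfies
$|z|\le2|\Phi(z)-\Phi(0)|\le2R+2|\Phi(0)|$. So the lower bound holds with
$c_R(x)=2^{-d}\,\bE\,\gamma\big(2R+2|\Phi_{x,V}(0)|\big)>0$.
\end{proof}

\section{Rare Events Via Binomial Approximation}\label{sec:rare}

\subsection{The abstract estimate}

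Let $(Y_k)_{k\ge0}$ be a stationary Markov chain on a measurable space $E$, with
kernel $P$ and marginal law $\mu$. We write $\bP_\mu$ and $\bE_\mu$ for
probability and expectation, and $\nu(dx,dy)=\mu(dx)P(x,dy)$ for the law of two
consecutive states. For a measurable set $B\subset E$ put
\[
p=\mu(B),\qquad S_k=\sum_{i=0}^{k-1}1_B(Y_i).
\]
We make one hypothesis on the chain and one on the set.
\begin{description}
\item[A1] The measure $\mu\otimes\mu$ is absolutely continuous with respect to
$\nu$.
\item[A2] There is a constant $M$ such that $P(x,B)\le Mp$ for all $x\in E$.
\end{description}

\begin{proposition}\label{prop:binomial}
Assume \textbf{A1}. There is a function $\varepsilon$, depending only on the
chain, such that $\varepsilon(p)\to0$ as $p\to0$ and the following holds. If $B$
satisfies \textbf{A2}, then for all $N\ge1$ and $J\subset\bN$,
\begin{equation}\label{eq:binomial}
\big|\bP_\mu(S_N\in J)-\Bin(N,p)(J)\big|\le M\,Np\,\varepsilon(p),
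\end{equation}
where $\Bin(N,p)$ is the binomial distribution.
\end{proposition}

\begin{proof}
\textbf{Step 1}. \emph{Almost invariant functions are almost constant.}
Write $\bar w=\int w\,d\mu$. Define $\varepsilon(p)$ as the supremum of
$\int|w-\bar w|\,d\mu$ over all measurable $w:E\to[-1,1]$ such that
\begin{equation}\label{eq:almost}
\int(w(x)-w(y))^2\,d\nu\le8p .
\end{equation}
Let $\rho$ be the density of $\mu\otimes\mu$ with respect to $\nu$. For such a
$w$ and any $L>0$, splitting at $\rho=L$ and using the Cauchy--Schwarz
inequality,
\[
\int|w-\bar w|\,d\mu\le\int|w(x)-w(y)|\,\rho\,d\nu
\le L\sqrt{8p}+2\int_{\{\rho>L\}}\rho\,d\nu .
\]
Taking $L=p^{-1/4}$ shows that $\varepsilon(p)\to0$ as $p\to0$.

\textbf{Step 2}. \emph{The count does not predict the next visit.}
We claim that for every $k\ge0$ and every $\phi:\bN\to[-1,1]$,
\begin{equation}\label{eq:key}
\big|\bE_\mu\big[\phi(S_k)\,(1_B(Y_k)-p)\big]\big|\le Mp\,\varepsilon(p).
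\end{equation}
For $k=0$ the left side vanishes. For $k\ge1$, choose a measurable
$w:E\to[-1,1]$ with
\[
w(Y_{k-1})=\bE_\mu[\phi(S_k)\mid Y_{k-1}].
\]
Since $S_k$ depends only on $Y_0,\dots,Y_{k-1}$, the Markov property gives, for
every bounded measurable $\psi$,
\begin{equation}\label{eq:markov}
\bE_\mu[\phi(S_k)\psi(Y_k)]=\int w(x)\psi(y)\,d\nu .
\end{equation}
Let $S_k'=\sum_{i=1}^{k}1_B(Y_i)$ be the count over the shifted window. By the
definition of $w$ and by stationarity,
\[
\int w^2\,d\mu=\bE_\mu[\phi(S_k)w(Y_{k-1})]=\bE_\mu[\phi(S'_k)w(Y_k)].
\]
Both marginals of $\nu$ equal $\mu$. So we may expand the square and use
\eqref{eq:markov} with $\psi=w$ to get
\[
\int(w(x)-w(y))^2\,d\nu
=2\,\bE_\mu\big[(\phi(S_k')-\phi(S_k))\,w(Y_k)\big]
\le4\,\bP_\mu(S_k'\ne S_k).
\]
The two counts agree unless $Y_0\in B$ or $Y_k\in B$, which has probability at
most $2p$. Thus $w$ satisfies \eqref{eq:almost}. Finally, \eqref{eq:markov} with
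$\psi=1_B-p$ and the identity $\int P(x,B)\,\mu(dx)=p$ give
\[
\bE_\mu\big[\phi(S_k)\,(1_B(Y_k)-p)\big]
=\int(w(x)-\bar w)\,P(x,B)\,\mu(dx).
\]
By \textbf{A2} and the definition of $\varepsilon$, this proves \eqref{eq:key}.

\textbf{Step 3}. \emph{Replacement by coin tosses.}
Let $\xi_0,\dots,\xi_{N-1}$ be independent Bernoulli variables of mean $p$,
independent of the chain, and put $T_k=S_k+\sum_{i=k}^{N-1}\xi_i$. Then $T_0$
has law $\Bin(N,p)$ and $T_N=S_N$. For $0\le k<N$ let
\[
f_k(j)=\bP_\mu\Big(j+\sum_{i=k+1}^{N-1}\xi_i\in J\Big),\qquad
\phi_k(j)=f_k(j+1)-f_k(j)\in[-1,1].
\]
Since $f_k(j+a)=f_k(j)+a\phi_k(j)$ for $a\in\{0,1\}$,
\begin{align*}
\bP_\mu(T_{k+1}\in J)-\bP_\mu(T_k\in J)
&=\bE_\mu\big[f_k(S_k+1_B(Y_k))-f_k(S_k+\xi_k)\big]\\
&=\bE_\mu\big[\phi_k(S_k)\,(1_B(Y_k)-p)\big].
\end{align*}
Summing over $k$ and applying \eqref{eq:key} gives \eqref{eq:binomial}.
\end{proof}

\subsection{Checking the hypotheses for the sampled equation}\label{sec:check}

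We return to the setting of Theorem~\ref{thm:evl}. Under
$\bP_\mu=\bP\otimes\mu$, the sequence $Y_k=X^x_{kh}$ is a stationary Markov
chain with the kernel of Section~\ref{sec:kernel}. Integrate the bounds of
Lemma~\ref{lem:kernel} against $\mu$ and use invariance. With
$m_R=\int c_R\,d\mu>0$, we get
\begin{equation}\label{eq:mu}
\mu(A)\le C\Leb(A),\qquad
\mu(A)\ge m_R\Leb(A)\quad\text{if }A\subset B(0,R).
\end{equation}

\medskip\noindent\textbf{Hypothesis A1.}
By Lemma~\ref{lem:kernel} and \eqref{eq:mu}, every $P(x,\cdot)$ has the same
null sets as $\mu$. If $\nu(F)=0$, then for $\mu$-almost every $x$ the section
$\{y:(x,y)\in F\}$ is null for $P(x,\cdot)$, hence for $\mu$. By Fubini's
theorem, $\mu\otimes\mu(F)=0$.

\medskip\noindent\textbf{Hypothesis A2.}
Let $p_n=\mu(B_n)$ and $R=|x_0|+1$. By \eqref{eq:mu}, every ball has positive
measure. Since $p_n\to0$, for all large $n$ we have $p_n<\mu(B(x_0,1))$, and so
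$B_n\subset B(x_0,1)\subset B(0,R)$. For these $n$ and all $x$,
\[
P(x,B_n)\le C\Leb(B_n)\le\frac{C}{m_R}\,p_n .
\]
Thus \textbf{A2} holds with $M=C/m_R$, which does not depend on $n$.

\subsection{Proof of Theorem \ref{thm:evl}}

\begin{proof}
The inequality $g_{x_0}(y)\le u_n$ is equivalent to $y\notin B_n$. The event in
the theorem is therefore $\{S_n=0\}$ for the set $B=B_n$. By
Proposition~\ref{prop:binomial} with $N=n$ and $J=\{0\}$, its probability
differs from $(1-p_n)^n$ by at most $Mnp_n\varepsilon(p_n)$ for large $n$. Since
$np_n\to\tau$, this error tends to $0$ and $(1-p_n)^n\to e^{-\tau}$.
\end{proof}

\section{Poisson statistics}\label{sec:poisson}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
The sum in the theorem is $S_{N_n}$ for the set $B=B_n$, where
$N_n=\lfloor\tau/p_n\rfloor+1$. We have $N_np_n\to\tau$. By
Proposition~\ref{prop:binomial} with $J=\{j\}$,
\[
\bP_\mu(S_{N_n}=j)=\binom{N_n}{j}p_n^j(1-p_n)^{N_n-j}+O(\varepsilon(p_n))
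\longrightarrow\frac{e^{-\tau}\tau^j}{j!}.\qedhere
\]
\end{proof}

\begin{remark}
The shape of $B_n$ served only to place it in a fixed bounded set. The same
proof gives the Poisson limit for any Borel sets $B_n\subset B(0,R)$ with
$0<\mu(B_n)\to0$. The step $h$ enters \eqref{eq:binomial} only through $M$ and
$\varepsilon$, which explains why the limit laws do not depend on it. No
uniformity as $h\to0$ is claimed.
\end{remark}

\appendix

\section{The invariant measure}\label{app:mu}

For completeness we include the classical Krylov--Bogoliubov argument. The
condition at infinity below follows from \textbf{AD}, and also from the
assumption of \cite{MG} that $\langle b(x),x\rangle\le-\kappa|x|$ for some
$\kappa>0$ and all large $|x|$.

\begin{proposition}
Assume \textbf{H}. Then \eqref{eq:sde} has at most one invariant probability
measure. It has one if $U(x):=-\langle b(x),x\rangle\to+\infty$ as
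$|x|\to\infty$.
\end{proposition}

\begin{proof}
\emph{Existence.} By Gronwall's lemma,
$\sup_{s\le t}|X^0_s|\le e^{Kt}(t|b(0)|+\sup_{s\le t}|W_s|)$, which is square
integrable. We may therefore take expectations in It\^o's formula:
\[
0\le\bE|X^0_t|^2=td-2\int_0^t\bE\,U(X^0_s)\,ds .
\]
So the measures $\mu_t=\frac1t\int_0^t\operatorname{Law}(X^0_s)\,ds$ satisfy
$\int U\,d\mu_t\le d/2$. Since $U$ is continuous and tends to $+\infty$, they
are tight. Let $\mu$ be a weak limit point as $t\to\infty$. For $\psi$ bounded
and continuous, $P_s\psi(x)=\bE\,\psi(X^x_s)$ is bounded and continuous, because
$|X^x_s-X^y_s|\le e^{Ks}|x-y|$. The Markov property gives
$|\int(P_s\psi-\psi)\,d\mu_t|\le2s\|\psi\|_\infty/t$. Passing to the limit shows
that $\mu$ is invariant.

\emph{Uniqueness.} Suppose that $\mu\ne\mu'$ are both invariant. Let
$\sigma=\mu-\mu'$, and let $A$ be the positive set in a Hahn decomposition of
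$\sigma$. Then $\sigma(A)>0$ and $\mu'(A^c)>0$. By \eqref{eq:mu}, applied to
$\mu'$, we have $\Leb(A^c)>0$. So $P(x,A)<1$ for every $x$, by
Lemma~\ref{lem:kernel}. Hence
\[
\sigma(A)=\int P(x,A)\,\sigma(dx)\le\int_A P(x,A)\,\sigma(dx)<\sigma(A),
\]
which is a contradiction.
\end{proof}

\end{document}
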